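\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\title[Analytic regularity and existence on AH manifolds]{Analytic regularity and existence in the boundary rigidity problem for asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth simple asymptotically hyperbolic metric of non-positive curvature is real analytic as soon as its renormalized boundary distance is. The same holds for all simple surfaces, and for negatively curved metrics with trapping outside an explicit exceptional set, on which the conclusion can fail. We also determine, in every dimension, which analytic functions are renormalized boundary distances near the diagonal.
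\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $\overline M=M\sqcup\partial M$ be a compact smooth manifold of dimension $n+1\geq 2$. A smooth metric $g$ on $M$ is \emph{asymptotically hyperbolic} (AH) if, in some collar $[0,\eps)_\rho\times\partial M$,
\begin{equation}\label{eq:normal}
g=\rho^{-2}(d\rho^2+h_\rho),
\end{equation}
where the metrics $h_\rho$ on $\partial M$ are smooth up to $\rho=0$. The metric $h=h_0$ is called a \emph{conformal representative}, and it determines the collar. We extend $\rho$ to a positive function on $M$.

A geodesic is \emph{non-trapped} if it tends to $\partial M$ in both time directions. Its \emph{renormalized length} is then the limit of $\ell_g(\gamma\cap\{\rho>\eps\})+2\log\eps$ as $\eps\to0$. Following \cite{GGSU}, we call $g$ \emph{simple} if every geodesic is non-trapped and no nonzero Jacobi field tends to zero at both ends. In that case two distinct points $p,q\in\partial M$ are joined by exactly one geodesic, whose renormalized length is the \emph{renormalized boundary distance} $b_g(p,q)$.

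Most work on the map $g\mapsto b_g$ concerns its injectivity. This paper treats two other basic questions: whether the metric is as regular as the data, and which data come from a metric. We say that $g$ is \emph{real analytic} near a point if its coefficients are analytic in some smooth chart there. If this holds near every point, the harmonic charts form an analytic atlas in which $g$ is analytic \cite{DK}. We fix on $\partial M$ any analytic structure compatible with the smooth one.

\begin{thm}\label{thm:simple}
Let $(\overline M,g)$ be a smooth simple AH manifold which has non-positive curvature or dimension two. Assume that, for some conformal representative, $b_g$ is real analytic on $\partial M\times\partial M\setminus\diag$. Then $g$ is real analytic on $M$.
\end{thm}

If $g$ is negatively curved, the same construction on the universal cover defines the \emph{renormalized marked boundary distance}. It is a function on pairs of distinct points of the preimage of $\partial M$.

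\begin{thm}\label{thm:marked}
Let $(\overline M,g)$ be a smooth negatively curved AH manifold whose renormalized marked boundary distance is real analytic. Then $g$ is real analytic near every point $x\in M$ such that each hyperplane of $T_xM$ is tangent to a non-trapped geodesic. In particular, $g$ is real analytic on $M$ if $n\geq2$ and the Gromov boundary of $\pi_1(M)$ has dimension at most $n-2$.
\end{thm}

The last assertion applies, for instance, to all handlebodies. The condition on $x$ cannot be removed, see \S\ref{sec:conclusion}. Both theorems follow from a local statement which makes no global assumption on $g$.

\begin{defin}
Let $\gamma$ be a non-trapped unit speed geodesic, and let $\kappa(s)$ be the largest sectional curvature of a plane containing $\gamma'(s)$. We say that $\gamma$ is \emph{tame} if $f''+\kappa f=0$ has a positive solution on $\R$ which is unbounded at both ends.
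\end{defin}

\begin{thm}\label{thm:local}
Let $(\overline M,g)$ be a smooth AH manifold and let $x_0\in M$. Assume that each hyperplane of $T_{x_0}M$ is tangent to a tame geodesic near which the scattering map is real analytic. Then $g$ is real analytic near $x_0$.
\end{thm}

For example, if $n\geq2$ and the renormalized lengths of short geodesics depend analytically on their endpoints, then $g$ is real analytic on $\{0<\rho<\eps\}$ for some $\eps>0$.

We turn to existence. Let $(Y,h)$ be a closed real analytic Riemannian manifold of dimension $n$. A function $b$ on a punctured neighborhood of the diagonal of $Y\times Y$ is \emph{admissible} if
\[
b(p,\exp_p(\ell\omega))=2\log\ell+\sum_{k\geq1}\beta_k(p,\omega)\ell^k,\qquad (p,\omega)\in SY,
\]
where the series is a real analytic function near $SY\times\{\ell=0\}$. Renormalized lengths of short geodesics make sense for any Hamiltonian
\begin{equation}\label{eq:ham}
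\tfrac12\rho^2\big(\xi^2+\mathcal G(\rho,y,\eta)\big),\qquad \mathcal G=|\eta|_h^2+\sum_{k\geq1}\rho^k\mathcal G_k(y,\eta),
\end{equation}
on covectors $\xi\,d\rho+\eta\,dy$, with $\mathcal G$ positively homogeneous of degree two in $\eta\neq0$. It comes from a metric \eqref{eq:normal} exactly when $\mathcal G$ is quadratic in $\eta$.

\begin{thm}\label{thm:existence}
Every admissible function $b$ is, near the diagonal, the renormalized boundary distance of a unique real analytic germ \eqref{eq:ham}. Each $\mathcal G_k$ is computed from $h,\beta_1,\dots,\beta_k$ by a finite recursion, and the following are equivalent:
\begin{enumerate}
\item near the diagonal, $b$ is the renormalized boundary distance of a metric \eqref{eq:normal} with $h_\rho$ real analytic up to $\rho=0$;
\item the same holds with $h_\rho$ smooth;
\item every $\mathcal G_k$ is quadratic in $\eta$.
\end{enumerate}
If $n=1$, these conditions hold if and only if $b$ is symmetric.
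\end{thm}

These results have three limits. They do not settle uniqueness for general smooth metrics, which is the AH form of Michel's conjecture. Theorems \ref{thm:simple}, \ref{thm:marked} and \ref{thm:local} give analyticity in the interior only. Finally, for $n\geq2$ a simple metric may have geodesics which are not tame, and we do not know whether Theorem \ref{thm:simple} holds for all simple metrics.

\subsection{Related results}
Michel \cite{Mi} conjectured that a simple compact manifold is determined by its boundary distances. This is known within a conformal class \cite{Mu,Cr}, for surfaces \cite{PU} (see also \cite{St}), and under a convex foliation condition \cite{SUV}. We refer to \cite{Yi} for the current status, and to \cite{TT} for a recent solution of the linearized problem. The AH version was introduced by Graham, Guillarmou, Stefanov and Uhlmann \cite{GGSU}. Lefeuvre \cite{Lef} solved it for negatively curved surfaces. Humbert and Mu\~noz-Thon \cite{HMT} solved it within a conformal class, for simple and for negatively curved metrics; their paper was the starting point of this one.

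Uniqueness theorems for real analytic metrics appear in \cite{LSU,GGSU,GBGJ}. There, analyticity of the metrics is a hypothesis. To our knowledge it had not been deduced from the data. The closest result we know is LeBrun's theorem \cite{LB} that a conformal three-manifold with embeddable twistor CR structure is analytic. Propositions \ref{prop:fiber} and \ref{prop:interior} may be read as an analogue for the geodesic flow, in which only a small piece of each complexified fiber is available.

The data determine the Taylor series of $h_\rho$ by \cite[Theorem 1.3]{GGSU}. The content of Theorem \ref{thm:existence} is that this formal reconstruction converges for analytic data. Condition (3) is a nonlinear counterpart of John's range conditions for the X-ray transform \cite{Jo}. Power series methods for the inverse kinematic problem go back to Anikonov, see \cite{An}.

\subsection{Strategy of the proof}
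Theorem \ref{thm:local} is proved in two steps. First, in \S\S\ref{sec:vertical}--\ref{sec:complex}, we show that the incoming covector of a geodesic is an analytic function of its velocity at an interior point, although the metric is only smooth. For this we prove a maximum principle, along a tame geodesic, for high vertical derivatives of first integrals. It uses the convexity method of Agmon and Nirenberg \cite{AN} with a weight in the vertical frequency, an idea due in tensor tomography to Paternain and Salo \cite{PS}.

Second, in \S\S\ref{sec:metric}--\ref{sec:analytic}, we regard the transport equation as a nonlinear system for the metric and its first integrals together. Inverting this system requires a division by $\xi\cdot v$, which loses part of the complex domain in $v$, so the usual induction on derivatives \cite{Ka} gives only Gevrey regularity. We construct domains on which the division loses nothing, up to an exponentially small error. This improves the Gevrey bounds to analytic ones.

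For Theorem \ref{thm:existence}, we write the scattering map of short geodesics as a time-ordered exponential whose generator is linear in the unknown, and we invert this relation by the method of majorants.

\section{Preliminaries}

\subsection{The scattering map}\label{sec:scattering}
We recall some facts from \cite[\S\S2, 5]{GGSU} and \cite{Lef}. The sectional curvatures of $g$ are $-1+O(\rho)$. Along a non-trapped unit speed geodesic we have $\rho\asymp e^{-|s|}$, and the part of the momentum tangent to $\partial M$ has limits in $T^*\partial M$ at both ends. These are the \emph{incoming} and \emph{outgoing covectors}. The \emph{scattering map} $S_g$ sends the first to the second; it is a diffeomorphism between open subsets of $T^*\partial M$. The map $\Pi$ which sends a non-trapped unit vector to its incoming covector is a smooth submersion whose fibers are the orbits. We extend it to be homogeneous of degree zero.

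If $g$ is simple or negatively curved, the graph of $S_g$ is parametrized by
\[
(p,q)\mapsto(p,-d_pb_g,q,d_qb_g),
\]
with the marked distance in the second case. Hence $S_g$ is analytic if and only if $b_g$ is.

\subsection{Coordinates along a geodesic}\label{sec:coordinates}
Let $\gamma$ be non-trapped. Parametrize it by $t\in(0,T)$, with $t=\rho^2$ near the initial end and $T-t=\rho^2$ near the final end. Choose coordinates $(t,y)$ on an immersed tube about $\gamma=\{y=0\}$ such that, near each end, the same relation between $t$ and $\rho$ holds and $y$ differs from a chart of $\partial M$ by a function of $t$. Nearby geodesics are graphs solving $\ddot y=F(t,y,\dot y)$, where $F(t,y,\eta)$ is a cubic polynomial in $\eta$.

Before the translation in $y$, the equation near $t=0$ reads
\[
\ddot y=-\Gamma^{h_\rho}(\dot y,\dot y)-h_\rho^{-1}(\partial_th_\rho)\dot y+2(h_\rho-t\partial_th_\rho)(\dot y,\dot y)\,\dot y,
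\]
and the incoming covector is $2h\dot y(0)$. Thus $\rho F$ is smooth in $(\rho,y,\eta)$, the flow extends to $[0,T]$, and at each end the covector is an affine function of $\eta=\dot y$. With $\mu(t)=\rho(\gamma(t))^{-3/2}$ we have, for small $|y|+|\eta|$,
\begin{equation}\label{eq:Fbounds}
|\partial_t^j\partial_{y,\eta}^\alpha F|\leq C_\alpha\,\mu^{1+j},\qquad j=0,1.
\end{equation}
Let $(\xi,z)$ be dual to $(y,\eta)$. The generator of the flow and its cotangent lift are
\[
X=\partial_t+\eta\cdot\partial_y+F\cdot\partial_\eta,\qquad H=X-(F_y^Tz)\cdot\partial_\xi-(\xi+F_\eta^Tz)\cdot\partial_z.
\]

\subsection{A convex norm on Jacobi fields}
Tameness is used only in the following lemma.

\begin{lemma}\label{lem:Q}
If $\gamma$ is tame, there are positive definite quadratic forms $Q_t(z)$, continuous for $t\in[0,T]$ and $C^2$ for $t\in(0,T)$, such that $|\partial_t^jQ_t|\leq C\mu^j$ for $j\leq2$ and
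\begin{equation}\label{eq:convex}
H^2Q+C\frac{(HQ)^2}{Q}\geq c\,(|\xi|^2+\mu^2|z|^2)\qquad\text{for }y=\eta=0,\ z\neq0.
\end{equation}
\end{lemma}

\begin{proof}
Primes denote derivatives in the arclength $s$. Since $\kappa=-1+O(e^{-|s|})$, the solution in the definition of tameness is asymptotic to positive multiples of $e^{|s|}$. This property and positivity persist under small integrable perturbations of $\kappa$. For small $\eps>0$ we thus have a solution $f\asymp\rho^{-1}$ of $f''+(\kappa+\eps\rho)f=0$, with $f'/f=\pm1+O(\rho)$ as $s\to\pm\infty$. Since $\rho'/\rho=\mp1+O(\rho^2)$ and $(\rho'/\rho)'=O(\rho^2)$, both $(\rho f)'$ and $(\rho f)''$ are $O(\rho)$.

Let $E:\R^n\to(\gamma')^\perp$ be the normal projection of the coordinate fields $\partial_y$. A solution $(\delta y,\delta\eta)$ of the linearized flow gives the normal Jacobi field $I=E\delta y$, with $I'=E'\delta y+t'E\delta\eta$. Along an integral curve of $H$ over $\gamma$, the quantity $\xi\cdot\delta y+z\cdot\delta\eta$ is constant. It therefore equals $\langle J,I'\rangle-\langle J',I\rangle$ for a unique normal Jacobi field $J$, and $z=t'E^TJ$. Set
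\[
Q_t(z)=(t'f)^{-2}\langle(E^TE)^{-1}z,z\rangle=|J/f|^2.
\]
Near the ends, $\rho^2E^TE$ and $t'/\rho^2$ are smooth in $\rho$ and positive. This gives the bounds on $Q_t$. It also shows that $m=t'f^2$ satisfies $m\asymp1$ and $|\partial_tm|\leq C\mu$.

The Jacobi equation $J''+RJ=0$ gives $(f^2\partial_s)^2(J/f)=f^4(\kappa+\eps\rho-R)(J/f)$. As $R\leq\kappa$ and $f^2\partial_s=m\partial_t$, we obtain
\[
(mH)^2Q\geq2\eps\rho f^4Q\geq c\mu^2Q.
\]
Hence $H^2Q\geq c\mu^2Q-C\mu|HQ|$, and so $H^2Q+C(HQ)^2/Q\geq c\mu^2|z|^2$. On the other hand, \eqref{eq:Fbounds} and the formula for $H$ give
\begin{equation}\label{eq:trivial}
H^2Q\geq c|\xi|^2-C\mu^2|z|^2.
\end{equation}
A convex combination of the last two inequalities is \eqref{eq:convex}.
\end{proof}

\section{Proof of Theorems \ref{thm:simple}, \ref{thm:marked} and \ref{thm:local}}

\subsection{Bounding vertical derivatives of first integrals}\label{sec:vertical}
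Fix a tame geodesic, with the coordinates of \S\ref{sec:coordinates}. In this subsection, norms are taken in $L^2(dy\,d\eta)$ and $D=-i\partial$.

\begin{lemma}\label{lem:max}
There are $\delta,C,k_0>0$ with the following property. Let $w$ solve $Xw=0$ with smooth initial value, and assume that $w$ is supported in $\{|y|+|\eta|\leq\delta\}$ for all $t$. Then, for each integer $k\geq k_0$, the function $U=(1+k^{-2}Q_t(D_\eta))^kw$ satisfies
\[
\sup_t\|U(t)\|\leq\max\Big(\|U(0)\|,\ \|U(T)\|,\ C^k\sup_t\|w(t)\|\Big).
\]
\end{lemma}

\begin{proof}
Put $\hbar=1/k$ and $\varphi=\log(1+Q_t(z))$, so that $U=e^{\varphi(t,\hbar D_\eta)/\hbar}w$. We use the semiclassical calculus in $\eta$, with $(t,y)$ as parameters, and write $\Psi^j$ for the operators of order $j$. By Leibniz's rule, conjugation by $e^{\varphi/\hbar}$ turns $\eta$ into $\eta-i\varphi_z(t,\hbar D_\eta)$, and $F$ into
\[
\sum_{|\alpha|\leq3}\frac{(-i)^{|\alpha|}}{\alpha!}\,\partial_\eta^\alpha F\;s_\alpha(t,\hbar D_\eta),\qquad s_\alpha=e^{-\varphi/\hbar}(\hbar\partial_z)^\alpha e^{\varphi/\hbar}.
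\]
The symbols $s_\alpha$ have order $-|\alpha|$, uniformly in $\hbar$. Each $s_\alpha(t,\hbar D_\eta)U$ is a derivative of $w$, so we may cut off the coefficients $\partial^\alpha_\eta F$ outside a fixed neighborhood of $y=\eta=0$. Separating symmetric and antisymmetric parts, we find $\hbar\partial_tU=(B-iA)U$, where $A$ and $B$ are symmetric and
\[
A\equiv\operatorname{Op}(\eta\cdot\xi+F\cdot z),\qquad B\equiv\operatorname{Op}(H\varphi)\qquad\text{modulo }\ \mu(\hbar\Psi^0+\Psi^{-1}).
\]
Here $\xi$ is quantized as $\hbar D_y$. The remainders contain no derivative in $y$, and by \eqref{eq:Fbounds} a derivative in $t$ multiplies their bounds by $\mu$. Differentiating twice gives
\begin{equation}\label{eq:second}
\tfrac\hbar2\,\partial_t^2\|U\|^2=\tfrac2\hbar\|BU\|^2+\langle\dot BU,U\rangle,\qquad \dot B=\partial_tB+\tfrac i\hbar[A,B].
\end{equation}

Let $\Xi=\xi/\langle z\rangle$. Since $H\varphi=\varphi_t-\varphi_z\cdot(\xi+F_\eta^Tz)$, the functions $(H\varphi)^2$ and $H^2\varphi$ are quadratic forms in $(\mu,\Xi)$. Their coefficients are symbols of order zero, uniformly in $t$ and together with their $y$-derivatives. Moreover
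\[
H^2\varphi+C_1(H\varphi)^2=\frac1{1+Q}\Big(H^2Q+(C_1-1)\frac{(HQ)^2}{1+Q}\Big).
\]
We use \eqref{eq:convex} where $Q\geq1$ and \eqref{eq:trivial} where $Q\leq1$. For large $C_1$ and $C_2$ this gives
\begin{equation}\label{eq:symbol}
H^2\varphi+C_1(H\varphi)^2+C_2\mu^2\langle z\rangle^{-2}\geq c\,(\mu^2+|\Xi|^2)
\end{equation}
at $y=\eta=0$. The same holds for $|y|+|\eta|\leq2\delta$ if $\delta$ is small, uniformly in $t$.

Set $U_0=\mu U$ and $U_j=\langle\hbar D_\eta\rangle^{-1}\hbar D_{y_j}U$ for $1\leq j\leq n$. By the symbol calculus,
\[
\langle\dot BU,U\rangle+C_1\|BU\|^2=\sum_{i,j=0}^n\langle M_{ij}U_i,U_j\rangle,\qquad M_{ij}\in\Psi^0.
\]
The symbols of the $M_{ij}$ are the coefficients of $H^2\varphi+C_1(H\varphi)^2$, up to terms $O(\hbar)$ and, when $i=0$ or $j=0$, terms of order $-1$. The latter are absorbed by increasing $C_2$ in \eqref{eq:symbol}. Pseudolocality and G\aa rding's inequality for systems now give, for small $\hbar$,
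\[
\langle\dot BU,U\rangle+C_1\|BU\|^2\geq\mu^2\big(c\|U\|^2-C\|\langle\hbar D_\eta\rangle^{-1}U\|^2\big).
\]

The function $\|U(t)\|$ is continuous on $[0,T]$. Suppose that its maximum is attained in the interior, and that $2/\hbar\geq C_1$. At that time \eqref{eq:second} is non-positive, so $\|U\|\leq C\|\langle\hbar D_\eta\rangle^{-1}U\|$. For a fixed large $R$ this implies
\[
\|U\|\leq C\|\mathbf 1_{\{|\hbar D_\eta|\leq R\}}U\|\leq C^k\|w\|.\qedhere
\]
\end{proof}

\subsection{Extending first integrals to complex velocities}\label{sec:complex}

\begin{prop}\label{prop:fiber}
Let $(x_0,v_0)$ be tangent to a tame geodesic near which $S_g$ is analytic. Then $\Pi(x,v)$, written in an analytic chart of $T^*\partial M$, extends to a function which is smooth in $x$ near $x_0$ and holomorphic in $v$ near $v_0$.
\end{prop}

\begin{proof}
By \cite[Theorem 1.4.2]{Ho}, there are cutoff functions $\chi_k$ in the chart with $|\partial^\alpha\chi_k|\leq(Ck)^{|\alpha|}$ for $|\alpha|\leq2k$. They are supported in a fixed small neighborhood of the incoming covector and equal to $1$ on a fixed smaller one. Let $\phi_k$ be $\chi_k$ times a coordinate function. Since $S_g^{-1}$ is analytic, Fa\`a di Bruno's formula shows that $\phi_k$ and $\phi_k\circ S_g^{-1}$ both satisfy bounds of the same form.

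These two functions are the values at $t=0$ and $t=T$ of the first integral $w_k=\phi_k\circ\Pi$. At both ends the covector is affine in $\eta$. Lemma \ref{lem:max} therefore gives
\[
\|\partial_\eta^\alpha w_k(t)\|\leq(Ck)^{2k},\qquad|\alpha|\leq2k,\quad 0\leq t\leq T.
\]
On a fixed neighborhood of $(x_0,v_0)$, each $w_k$ equals the chosen component of $\Pi$. After multiplication by a cutoff in $x=(t,y)$, the map $\eta\mapsto\Pi(\cdot,\eta)\in L^2(dx)$ is thus analytic, and it extends to a bounded holomorphic map on a complex ball.

Its Littlewood--Paley pieces in $x$ decay rapidly for real $\eta$, because $\Pi$ is smooth. By the two constants theorem they decay rapidly on a smaller complex ball, so the extension is smooth in $x$. Finally, $\eta$ is a rational function of $v$ with smooth coefficients.
\end{proof}

The second step of the proof concerns an arbitrary smooth metric.

\begin{prop}\label{prop:interior}
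Let $g$ be a smooth metric near $0\in\R^N$, $N\geq2$, written in harmonic coordinates with $g(0)=I$, and let $\Gamma$ denote its Christoffel symbols. Assume that each linear hyperplane contains a vector $v_0\neq0$ for which there is a $\C^N$-valued function $w(x,v)$, smooth in $x$ near $0$ and holomorphic in $v$ near $v_0$, with
\begin{equation}\label{eq:transport}
v\cdot\partial_xw=\Gamma(v,v)\cdot\partial_vw,\qquad w(0,v)=v.
\end{equation}
Then $g$ is real analytic near $0$.
\end{prop}

Its proof occupies the next three subsections.

\subsection{Estimating the metric}\label{sec:metric}
By compactness we may select finitely many triples $(v_0,r,w)$ such that $w$ is holomorphic near the complex ball $|v-v_0|\leq9r$, and such that every hyperplane meets one of the real balls $V^0=\{v\in\R^N:|v-v_0|<r\}$. We omit the index of the triple; a supremum over $v$ includes a maximum over this index.

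Put $u=w-v$ and $G=g^{-1}$, and let $\Gamma_0=g\Gamma$ be the Christoffel symbols of the first kind. Equation \eqref{eq:transport}, the harmonic gauge, and $\partial_xG=-G(\partial_xg)G$ take the form
\begin{equation}\label{eq:system}
v\cdot\partial_xu-\Gamma_0(v,v)=E_1,\qquad \sum_i\Gamma_0(e_i,e_i)=E_2,\qquad \partial_xG+\partial_xg=E_3.
\end{equation}
The left-hand sides are linear, with coefficients independent of $x$. Each term on the right is a polynomial in $v$, times an entry of $\partial_xg$, times one or two entries of $G-I$ or $\partial_vu$.

Let $\B\subset\R^N$ be the closed unit ball. For a compact set $\K\subset\B\times\{|v-v_0|\leq9r\}$ and a function $f(x,\omega,v)$, define
\[
\|f\|_\K=(2\pi)^{-N}\int\sup_{(\omega,v)\in\K}|\hat f(\xi,\omega,v)|\,d\xi,
\]
where the Fourier transform is in $x$. This norm is submultiplicative and bounds the supremum norm. The system is invariant under dilations in $x$. After a dilation, and after multiplying $u$, $g-I$ and $G-I$ by a cutoff, we may assume that \eqref{eq:system} holds for $|x|\leq1$ and that $\|G-I\|_\K+\|\partial_vu\|_\K\leq\eps_0$ for all $\K$. The number $\eps_0$ is fixed in Lemma \ref{lem:metric}.

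Choose $\chi\in C_c^\infty(\{|x|<1\})$ with $\chi\geq0$, $\hat\chi\geq0$ and $\chi(0)=1$, so that $\|\chi\|_\K=1$. Write $\partial_\omega=\omega\cdot\partial_x$, and for $m\geq1$ set
\[
[f]_{m,\K}=\frac1{m!}\|\chi^m\partial_\omega^mf\|_\K,\qquad T_m=\frac1{m!}\chi^{m+1}\partial_\omega^mu.
\]
We also set
\[
\K^0=\B\times\overline{V^0},\qquad \K^1=\B\times\{|v-v_0|\leq8r\},\qquad \gamma_m=[g]_{m,\K^0}+[G]_{m,\K^0}.
\]
Our goal is to prove $\gamma_m\leq C^m$. For a sequence $y=(y_j)_{j\geq1}$, let
\[
R_m(y)=y_m+\sum_{i+j=m+1}y_iy_j+\sum_{i+j+l=m+1}y_iy_jy_l.
\]
All indices are at least $1$, so this involves only $y_1,\dots,y_m$.

We write $\nabla_\omega$ for the gradient in the variable $\omega$. Kellogg's inequality \cite{Ke} states that $\sup_\B|\nabla_\omega P|\leq m\sup_\B|P|$ for real homogeneous polynomials $P$ of degree $m$. Since $\nabla_\omega\partial_\omega^mf=m\,\partial_\omega^{m-1}\partial_xf$, it bounds mixed derivatives by pure ones.

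\begin{lemma}\label{lem:metric}
Let $\K\supset\K^0$ and $m\geq1$. Assume that $y_j\geq j\gamma_j+j[u]_{j,\K}+[\partial_vu]_{j,\K}$ for $1\leq j\leq m$. If $\eps_0$ is small enough, then
\[
(m+1)\gamma_{m+1}+\|v\cdot\partial_xT_m\|_\K\leq CR_m(y).
\]
Neither $\eps_0$ nor $C$ depends on $m$ or $\K$.
\end{lemma}

\begin{proof}
Apply $\chi^{m+1}\partial_\omega^m/m!$ to \eqref{eq:system}. By Kellogg's inequality,
\[
\frac1{j!}\|\chi^{j+1}\partial_\omega^j\partial_xg\|_\K\leq C(j+1)\gamma_{j+1}.
\]
Leibniz's rule then bounds the right-hand sides by $C\eps_0(m+1)\gamma_{m+1}+CR_m(y)$. Commuting $\chi^{m+1}$ with $\partial_x$ on the left costs at most $Cy_m$. Hence the left-hand sides of \eqref{eq:system}, evaluated on
\[
T_m,\qquad g_m=\chi^{m+1}\partial_\omega^mg/m!,\qquad G_m=\chi^{m+1}\partial_\omega^mG/m!,
\]
obey the same bound.

Take the Fourier transform, and restrict the first equation to $v\in V^0\cap\xi^\perp$. The term containing $T_m$ disappears. Up to constant factors, the first two left-hand sides become
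\[
\hat g_m(v,v)\,\xi\qquad\text{and}\qquad\hat g_m\xi-\tfrac12(\tr\hat g_m)\xi.
\]
If the first vanishes on a nonempty open subset of $\xi^\perp$, then $\hat g_m=\xi\otimes W+W\otimes\xi$ for some $W$, and the second equals $|\xi|^2W$. Every $\xi^\perp$ meets one of the open balls $V^0$. By compactness of the sphere $|\xi|=1$, the two expressions therefore control $|\xi||\hat g_m|$ uniformly. The third equation then controls $|\xi||\hat G_m|$. Integrating in $\xi$, we get
\[
(m+1)\gamma_{m+1}\leq C\eps_0(m+1)\gamma_{m+1}+CR_m(y).
\]
We fix $\eps_0$ so that the first term on the right is absorbed. The bound on $v\cdot\partial_xT_m$ now follows from the first equation on all of $\K$.
\end{proof}

We will combine this lemma with the immediate inequality
\begin{equation}\label{eq:next}
(m+1)[u]_{m+1,\K}\leq\|\partial_xT_m\|_\K+Cm[u]_{m,\K}
\end{equation}
and with the following majorant estimate.

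\begin{lemma}\label{lem:majorant}
Let $y_m,f_m\geq0$ and $C_*\geq1$. Assume that $y_1\leq C_*$ and $y_{m+1}\leq C_*(R_m(y)+f_{m+1})$ for $1\leq m<M$. If both $t>0$ and $\sum_{m\leq M}f_mt^m$ are at most $(5C_*)^{-2}$, then $y_m\leq t^{-m}$ for $m\leq M$.
\end{lemma}

\begin{proof}
The polynomial $\mathsf Y=\sum_{m\leq M}y_mt^m$ satisfies $\mathsf Y\leq C_*(t+t\mathsf Y+\mathsf Y^2+\mathsf Y^3+\sum f_mt^m)$. Thus $\mathsf Y\leq1/(4C_*)$ implies $\mathsf Y\leq6/(25C_*)$. By continuity in $t$, the latter bound holds.
\end{proof}

Define the non-decreasing sequence
\[
\Lambda_M=\max\Big(1,\ \max_{1\leq m\leq M}[u]_{m,\K^0}^{1/m}\Big).
\]
We first show that it grows at most polynomially, which is Gevrey regularity.

\begin{lemma}\label{lem:gevrey}
One has $\Lambda_M\leq CM^8$.
\end{lemma}

\begin{proof}
For real $0\leq j\leq M$, let $\K_j=\B\times\{|v-v_0|\leq(9-j/M)r\}$. For integers $j$, put $y_j=j\gamma_j+j[u]_{j,\K_j}$. By Cauchy's estimate, Lemma \ref{lem:metric} applies on $\K_{m+1/2}$ to the sequence $CMy_j$. If $|\xi|=1$ and $P$ is holomorphic in $v$, then
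\[
\sup_{\K_{m+1}}|P|\leq CM\sup_{\K_{m+1/2}}|(\xi\cdot v)P|.
\]
This is clear where $|\xi\cdot v|\geq r/4M$. Elsewhere it follows from the maximum principle on the disc $v+\zeta\xi$, $|\zeta|\leq r/2M$. With \eqref{eq:next} we obtain $y_{m+1}\leq CM^4R_m(y)$, and Lemma \ref{lem:majorant} concludes the proof.
\end{proof}

Next we pass from real to complex $v$, at the price of a fixed proportion of the derivatives.

\begin{lemma}\label{lem:interpolation}
There are $C_0\geq1$ and an integer $K\geq2$ such that $[u]_{m,\K^1}\leq(C_0\Lambda_{Km})^m$ for all $m\geq1$.
\end{lemma}

\begin{proof}
By the two constants theorem there is $\theta\in(0,\frac12]$ such that, for holomorphic $f$,
\[
\sup_{|v-v_0|\leq8r}|f|\leq\Big(\sup_{V^0}|f|\Big)^{\theta}\Big(\sup_{|v-v_0|\leq9r}|f|\Big)^{1-\theta}.
\]
Let $l\geq2N+2$ and $J=\lceil(l+2)/\theta\rceil$. Fix $\omega\in\B$ and $x$ with $\chi(x)=d>0$. Put $\ell=cd/\Lambda_J$, where $c\leq\frac12$ is a constant so small that $\chi\geq d/2$ on the ball of radius $cd$ about $x$. Expand in Chebyshev polynomials:
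\[
f(t,v)=u(x+t\ell\omega,v)=\sum_kc_k(v)\,\mathsf T_k(t),\qquad|t|\leq1.
\]
We have $|\partial_t^Jf|\leq J!$ for $v\in V^0$, and $|\partial_t^{2N+2}f|\leq Cd^{2N+2}$ for $|v-v_0|\leq9r$. For $k\geq l$, Jackson's theorem gives $|c_k|\leq(CJ/k)^J$ on the first set and $|c_k|\leq Cd^{2N+2}$ on the second. Hence
\[
|c_k(v)|\leq Cd^{N+1}\min\big(1,(CJ/k)^{l+2}\big),\qquad|v-v_0|\leq8r.
\]
Now $\mathsf T_k^{(l)}(0)$ vanishes for $k<l$ and is bounded by $k^l$ in general. Summing over $k$, we find
\[
|\partial_\omega^lu(x,v)|\leq\chi(x)^{N+1-l}(Cl\Lambda_J)^l\qquad\text{on }\K^1.
\]

Use this for $m\leq l\leq m+N+1$, together with Kellogg's inequality. For large $m$ and a suitable $K$, the $C^{N+1}$ norm in $x$ of $\chi^m\partial_\omega^mu$ is then at most $(Cm\Lambda_{Km})^{m+N+1}$. This controls $m!\,[u]_{m,\K^1}$, and $(m\Lambda_{Km})^{N+1}\leq C^m$ by Lemma \ref{lem:gevrey}. The remaining values of $m$ are covered by increasing $C_0$.
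\end{proof}

\subsection{Dividing by the symbol}\label{sec:division}
The next lemma replaces the division used in Lemma \ref{lem:gevrey}. Its constant is independent of $m$, and the domain is the same on both sides except in an exponentially small term.

\begin{lemma}\label{lem:division}
For every $L\geq1$ there are a compact set $\K_L$ with $\K^0\subset\K_L\subset\K^1$ and a constant $C_L$ with the following property. Write $|\cdot|_L$ and $|\cdot|_*$ for the suprema over $\K_L$ and $\K^1$. Let $P(\omega,v)$ be a homogeneous polynomial of degree $m\geq1$ in $\omega$ which is holomorphic in $v$ near $|v-v_0|\leq8r$. Then
\begin{equation}\label{eq:bernstein}
|\nabla_\omega P|_L\leq C_Lm|P|_L,\qquad|\partial_vP|_L\leq C_Lm\big(|P|_L+e^{-Lm}|P|_*\big),
\end{equation}
and for every unit vector $\xi\in\R^N$,
\begin{equation}\label{eq:division}
|P|_L\leq C_L\Big(|(\xi\cdot v)P|_L+\big|P\xi-\tfrac1m(\omega\cdot\xi)\nabla_\omega P\big|_L\Big)+e^{-Lm}|P|_*.
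\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the domain.} Write $v=v_0+\alpha+i\sigma$ with $\alpha,\sigma$ real. For a real unit vector $a$, put $s=a\cdot\sigma$ and $\sigma^\perp=\sigma-sa$. Let $\Theta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\tau:\R\to[-2r,2r]$ be smooth and equal to the identity on $[-r,r]$. The function
\[
\vartheta(a,v)=\Theta\big(r^{-1}|\alpha-\tau(a\cdot\Re v)\,a|-3\big)
\]
vanishes for $|\alpha|\leq r$ and equals $1$ for $|\alpha|\geq6r$. On $\mathcal V=\{|\alpha|\leq7r,\ |\sigma|\leq2\delta_1\}$ define
\[
\psi(a,v)=L\,\Theta\Big(\frac{|\alpha|}r-6\Big)+L\,\Theta\Big(\frac{|\sigma|}{\delta_1}-1\Big)+\eps\log\Big(1+\frac{|\sigma^\perp|^2}{\delta_2^2}\Big)+\eps\vartheta\Big(1-\frac{s^2}{4\delta_1^2}\Big).
\]
The constants $\eps$, $\delta_1\leq r/4$ and $\delta_2$ are chosen below, in this order. All four terms are non-negative. We have $\psi=0$ for $v\in\overline{V^0}$ and $\psi\geq L$ for $v\in\partial\mathcal V$. Set
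\[
\K_L=\{(ta,v):\ v\in\mathcal V,\ |a|=1,\ 0\leq t\leq e^{-\psi(a,v)}\},
\]
so that $|P|_L=\max_{a,v}|P(a,v)|e^{-m\psi(a,v)}$.

For fixed $v$, the section of $\K_L$ is a smooth star-shaped body with a uniform interior ball condition. On a great circle of such a ball, $P$ is a trigonometric polynomial of degree $m$. Bernstein's inequality bounds the tangential derivatives of $P$ at the boundary of the body, and Euler's identity bounds the radial one. This proves the first part of \eqref{eq:bernstein}. For the second, apply Cauchy's estimate on the ball of radius $r/2m$ about $v$. Either this ball lies in $\mathcal V$, and $\psi$ varies on it by at most $C_L/m$, or it meets $\partial\mathcal V$, and $\psi(a,v)\geq L-C_L/m$.

\emph{Step 2: the normals.} Let $\nu=a+\nabla_a\psi$, where $\nabla_a$ is the gradient on the unit sphere, and let
\[
\mathcal R=\{(a,v):\ |a\cdot\Re v|<r,\ |s|<\delta_1/2\}.
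\]
We claim that $\nu\cdot v\neq0$ outside $\mathcal R$ if $\eps$ is small. Since $\nabla_as=\sigma^\perp$ and $|\sigma^\perp|^2=|\sigma|^2-s^2$, we have
\[
\nabla_a\psi=-\lambda s\,\sigma^\perp+\eps e,\qquad\lambda=\frac{2\eps}{\delta_2^2+|\sigma^\perp|^2}+\frac{\eps\vartheta}{2\delta_1^2}.
\]
Here $e\perp a$, $|e|\leq C$ and $\lambda|\sigma^\perp|^2\leq4\eps$, with $C$ depending only on $r$ and $v_0$. If $\nu\cdot v=0$, the imaginary part of this equation reads
\[
s(1-\lambda|\sigma^\perp|^2)+\eps\,e\cdot\sigma^\perp=0.
\]
Hence $|s|\leq C\eps|\sigma^\perp|$, and then $|\nabla_a\psi|\leq C\eps$. The real part now gives $|a\cdot\Re v|\leq C\eps$. This proves the claim and fixes $\eps$. By compactness there is $c_L>0$ such that
\begin{equation}\label{eq:nonresonant}
|\xi\cdot v|+|\xi-(a\cdot\xi)\nu|\geq c_L\qquad\text{for }|\xi|=1,\ (a,v)\notin\mathcal R.
\end{equation}

\emph{Step 3: the maximum principle.} Choose $\delta_1$ so that $\eps/(2\delta_1^2)$ exceeds the norm of the Hessian of the first term of $\psi$. Then choose $\delta_2$ so that $\psi<L$ implies $|\sigma^\perp|<\delta_1/2$.

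Consider $\zeta\mapsto\psi(a,v+\zeta a)$, for $\zeta\in\C$, within $\mathcal R\cap\{\psi<L\}$. There the second term of $\psi$ vanishes, while $\sigma^\perp$ and $\vartheta$ do not depend on $\zeta$. The last term has Laplacian $-\eps\vartheta/(2\delta_1^2)$, and $\vartheta=1$ on the support of the first term. Thus $\psi$ is superharmonic in $\zeta$.

We may assume $P\neq0$. If $|P|e^{-m\psi}$ attains its maximum at a point where $\psi\geq L$, then $|P|_L\leq e^{-Lm}|P|_*$ and we are done. Otherwise, among all maximum points choose one where $|a\cdot\Re v|$ is largest. It does not belong to $\mathcal R$. If it did, the subharmonic function $\log|P|-m\psi$ of $\zeta$ would be constant near $\zeta=0$, and $|a\cdot\Re v|$ could be increased.

At this point, stationarity in $a$ and Euler's identity give $\Re(\nabla_\omega P/P)(a,v)=m\nu$. At $\omega=e^{-\psi}a$ we therefore have $|P|=|P|_L$ and
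\[
\big|P\xi-\tfrac1m(\omega\cdot\xi)\nabla_\omega P\big|\geq|\xi-(a\cdot\xi)\nu|\,|P|_L.
\]
Now \eqref{eq:division} follows from \eqref{eq:nonresonant}.
\end{proof}

\subsection{Obtaining analyticity}\label{sec:analytic}

\begin{proof}[Proof of Proposition \ref{prop:interior}]
With $C_0$ and $K$ from Lemma \ref{lem:interpolation}, fix $L$ so that $q=2C_0e^{-L}<K^{-8}$. Constants may now depend on $L$. Put
\[
f_m=me^{-Lm}[u]_{m,\K^1},\qquad y_m=m\gamma_m+m[u]_{m,\K_L}+f_m.
\]
By \eqref{eq:bernstein} we have $[\partial_vu]_{m,\K_L}\leq Cy_m$. Lemma \ref{lem:metric} thus gives
\[
(m+1)\gamma_{m+1}+\|v\cdot\partial_xT_m\|_{\K_L}\leq CR_m(y).
\]
The tensor $T_m$ is almost a derivative. More precisely, with $T=\chi^m\partial_\omega^mu/m!$,
\[
\partial_xT_m-\tfrac1m\partial_\omega\nabla_\omega T_m=(m+1)\big(T\,\partial_x\chi-\tfrac1m(\partial_\omega\chi)\nabla_\omega T\big).
\]
By \eqref{eq:bernstein}, this has norm at most $Cy_m$ on $\K_L$. Moreover, Kellogg's inequality gives $e^{-Lm}\|\partial_xT_m\|_{\K^1}\leq C(f_{m+1}+f_m)$.

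Apply \eqref{eq:division} to the components of $\hat T_m(\xi,\cdot,\cdot)$, multiply by $|\xi|$, and integrate. Together with \eqref{eq:next}, the three bounds above yield
\[
y_{m+1}\leq C_*\big(R_m(y)+f_{m+1}\big)\qquad\text{for all }m\geq1,
\]
where we may take $C_*\geq\max(1,y_1)$.

Fix $M$ and let $t\leq(q\Lambda_{KM})^{-1}$. Lemma \ref{lem:interpolation} gives $f_mt^m\leq m2^{-m}$ for $m\leq M$. Choose $m_0$ with $\sum_{m>m_0}m2^{-m}\leq\frac12(5C_*)^{-2}$. Then choose $0<t_0\leq(5C_*)^{-2}$ with $\sum_{m\leq m_0}f_mt_0^m\leq\frac12(5C_*)^{-2}$. Neither choice depends on $M$. Lemma \ref{lem:majorant} applies with $t=\min(t_0,(q\Lambda_{KM})^{-1})$, and gives
\begin{equation}\label{eq:final}
y_m^{1/m}\leq\max(t_0^{-1},q\Lambda_{KM}),\qquad m\leq M.
\end{equation}
In particular $\Lambda_M\leq\max(t_0^{-1},q\Lambda_{KM})$. Iterating, and using Lemma \ref{lem:gevrey}, we get
\[
\Lambda_M\leq\max\big(t_0^{-1},\,C(qK^8)^jM^8\big)\qquad\text{for every }j\geq1.
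\]
Letting $j\to\infty$ shows that $\Lambda_M\leq t_0^{-1}$ for all $M$. By \eqref{eq:final}, $\gamma_m\leq t_0^{-m}$ for all $m$. Hence $|\partial_\omega^mg|\leq(2/t_0)^mm!$ on $\{\chi>\frac12\}$, and $g$ is analytic there.
\end{proof}

\subsection{Concluding the proofs}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take harmonic coordinates centered at $x_0$ with $g(0)=I$. Each hyperplane contains a vector $v_0$ to which Proposition \ref{prop:fiber} applies. The kernel of $d\Pi$ on $SM$ is the flow direction, so $\Pi$ restricts to an immersion of $S_{x_0}M$ near $v_0$. Thus $n$ suitable components of $\Pi$, together with $g_x(v,v)$, form a first integral $\tilde w$ such that $\tilde w(0,\cdot)$ is biholomorphic near $v_0$. The function $w=\tilde w(0,\cdot)^{-1}\circ\tilde w$ satisfies \eqref{eq:transport}, and Proposition \ref{prop:interior} applies.
\end{proof}

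\begin{proof}[Proof of Theorems \ref{thm:simple} and \ref{thm:marked}]
By \S\ref{sec:scattering}, the map $S_g$ is analytic. It remains to check tameness. If $\kappa\leq0$, the solution of $f''+\kappa f=0$ with $f(0)=1$ and $f'(0)=0$ is convex and positive. It is unbounded at both ends because $\kappa\to-1$.

On a simple surface, $f''+\kappa f=0$ is the Jacobi equation, and there are no conjugate points \cite[\S5]{GGSU}. The solutions which decay at $+\infty$ and at $-\infty$ may therefore be taken positive. By simplicity each is unbounded at the other end, so their sum has the required properties.

For the last assertion of Theorem \ref{thm:marked}, recall that the forward trapped unit vectors at $x$ form a closed set homeomorphic to the Gromov boundary of $\pi_1(M)$. If this set and its opposite covered a great $(n-1)$-sphere, one of them would contain an open subset of that sphere. It would then have dimension at least $n-1$.
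\end{proof}

We end this section by showing that the condition on $x$ in Theorem \ref{thm:marked} is needed. Let $(\Sigma,g_\Sigma)$ be a closed hyperbolic manifold, or a circle. On $\R\times\Sigma$ consider
\[
g=dr^2+a(r)^2g_\Sigma,\qquad a(r)=\big(1+\eps e^{-\coth^2r}\big)\cosh r.
\]
For small $\eps>0$ this is a smooth negatively curved AH metric. It is analytic for $r\neq0$, including at infinity. It is not analytic at $r=0$, where $a''/a-1$ is flat without vanishing identically.

The norm $|\eta|$ of the momentum along $\Sigma$ is conserved. Incoming geodesics with $|\eta|>1$ avoid $\{r=0\}$, and those with $|\eta|=1$ are trapped. For $|\eta|<1$, the scattering map is the geodesic flow of $\Sigma$ at time $\int_\R a^{-1}(a^2-|\eta|^2)^{-1/2}dr$. Hence $S_g$ and the marked distance are analytic.

\section{Proof of Theorem \ref{thm:existence}}

In this section $\eta$ denotes a covector on $Y$, and $|\eta|=|\eta|_h$.

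\subsection{Describing the short geodesics}\label{sec:short}
The statements of this subsection and the next hold for analytic $\mathcal G$, and also for smooth $\mathcal G$ if series are read as Taylor series. For large $\zeta\in T^*Y$, the equation $\rho^2\mathcal G(\rho,y,\zeta)=1$ has a unique small positive solution
\[
\rho=|\zeta|^{-1}e^{-\psi(y,\zeta)},\qquad\psi=\sum_{k\geq1}\psi_k,
\]
with $\psi_k$ homogeneous of degree $-k$. By the inverse function theorem, $\mathcal G\mapsto\psi$ is a bijection of germs. Moreover, $\mathcal G_1,\dots,\mathcal G_k$ and $\psi_1,\dots,\psi_k$ determine each other.

On the unit energy level, write $\rho\xi=\cos\theta$ and $\rho\sqrt{\mathcal G}=\sin\theta$ with $0<\theta<\pi$. Then $\rho=e^{-\Phi}\sin\theta$, where
\[
\Phi=\log|\eta|+\psi(y,\eta/\sin\theta)=\sum_{k\geq0}\sin^k\theta\,\psi_k(y,\eta),\qquad\psi_0=\log|\eta|.
\]
The Liouville form $\eta\,dy+\cos\theta\,d\log\rho$ equals
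\[
\eta\,dy-\Phi\sin\theta\,d\theta+d\big(\log\tan(\theta/2)+\cos\theta-\Phi\cos\theta\big).
\]
Hence the short geodesics are the trajectories, for $0\leq\theta\leq\pi$ and large $|\eta|$, of the time-dependent Hamiltonian $\Phi\sin\theta$ on $T^*Y$. The scattering map is its flow from time $0$ to time $\pi$. Length is the integral of the Liouville form. Evaluating the exact term at the two points where $\rho=\eps$, we find that the renormalized length is
\begin{equation}\label{eq:action}
b_\psi(p,q)=\int_0^\pi(\eta\cdot\partial_\theta y-\Phi\sin\theta)\,d\theta+2\log2-2.
\end{equation}

In the variables $(y,\eta/|\eta|,\delta)$, with $\delta=1/|\eta|$, the Hamiltonian vector field is regular at $\delta=0$. It equals $\delta\sin\theta$ times the geodesic vector field of $h$, up to $O(\delta^2)$. The trajectory issued from $(p,\eta)$ thus ends at $q=\exp_p(\ell\omega)$, where
\[
\ell=2\delta+O(\delta^2),\qquad\omega^\flat=\eta/|\eta|+O(\delta).
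\]
This change of variables is invertible near $\delta=0$. By \eqref{eq:action}, $b_\psi$ is admissible when $\psi$ is analytic.

Conversely, let $b$ be admissible. Then $-d_pb=2\ell^{-1}(\omega^\flat+O(\ell))$ with an analytic remainder, and similarly at $q$. The relation $S_b(p,-d_pb)=(q,d_qb)$ therefore defines a map which is analytic in $(y,\eta/|\eta|,\delta)$ up to $\delta=0$. It fixes $\{\delta=0\}$ pointwise and sends $\delta$ to $\delta+O(\delta^2)$. By \eqref{eq:action}, $S_{b_\psi}$ is the scattering map of $\psi$.

\subsection{Solving the formal problem}\label{sec:formal}
With $p$ and $q$ fixed, the first variation of \eqref{eq:action} is $-\int_0^\pi\dot\Phi\sin\theta\,d\theta$. Suppose that $\psi$ and $\psi'$ agree up to order $k-1$. Integrating this variation along the segment between them gives
\[
b_{\psi'}-b_\psi=-\Big(\frac\ell2\Big)^k(\psi_k'-\psi_k)(p,\omega^\flat)\int_0^\pi\sin^{k+1}\theta\,d\theta+O(\ell^{k+1}).
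\]
Consequently, for each admissible $b$ there is a unique formal series $\psi=\sum\psi_k$ whose truncations $\psi^{(k)}$ satisfy $b_{\psi^{(k)}}=b+O(\ell^{k+1})$. Each $\psi_k$ is analytic and is determined by $h,\beta_1,\dots,\beta_k$. This is the recursion in the theorem.

\subsection{Proving convergence}
Let $\mathcal E=[0,\pi]+i[-1,1]$, and define
\[
m(\theta)=\max\big(|\sin\theta|,\tfrac14+\tfrac12|\sin\theta|\big),\qquad\|f\|_k=\sup_{\mathcal E}m^{-k}|f|.
\]
The next lemma gains a factor $1/k$. On the real interval alone the gain would be $k^{-1/2}$, which is not enough.

\begin{lemma}\label{lem:ode}
Let $k\geq1$ and $V\in\C$. Let $f$ and $r$ be entire functions with $f'+V\sin^k\theta=r$ and $f(0)=0$. Then, with an absolute constant $C$,
\[
|V|+k\|f\|_k\leq C\|r\|_k+C^k|f(\pi)|.
\]
\end{lemma}

\begin{proof}
We have $\int_0^\pi m^k\leq C\int_0^\pi\sin^k$ and $\int_0^\pi\sin^k\geq ck^{-1/2}$. Integrating the equation over $[0,\pi]$ thus gives the bound on $V$, and hence the same bound on $\|f'\|_k$.

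Let $\mathcal D$ be the disc $|\theta-\pi/2|<1/2$, and let $\theta\in\mathcal E\setminus\mathcal D$ with $\Re\theta\leq\pi/2$. Since $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$, the radial derivative of $|\sin|$ is positive on the left half of $\mathcal E$ away from $0$ and $\pi/2$, and it tends to $1$ at $0$. By compactness, $m$ increases along the segment $[0,\theta]$ at a rate bounded below. Therefore
\[
|f(\theta)|\leq\|f'\|_k\int_{[0,\theta]}m^k\,|d\theta'|\leq\frac Ck\,\|f'\|_k\,m(\theta)^k.
\]
On the right half we integrate from $\pi$ instead, and use $m\geq1/4$ for the term $f(\pi)$. On $\mathcal D$ we have $m=|\sin|$, and we apply the maximum principle to $f/\sin^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Work in analytic canonical coordinates $z=(y,\eta)$ near a unit covector. Let $V_j$ be the Hamiltonian vector field of $\psi_{j-1}$. Conjugation by the dilation $(y,\eta)\mapsto(y,\eta/t)$ turns the formal generator of the flow into $\sum_{j\geq1}(t\sin\theta)^jV_j$. It turns $S_b^{-1}$ into a convergent series $z+\sum_{k\geq1}t^ka_k(z)$, with $|a_k|\leq C^k$ on a complex polydisc $\Omega$ of radius at most $1$.

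Let $z+\sum_{k\geq1}t^kw_k(\theta,z)$ be the inverse of the formal flow. It is constant along trajectories, and by \S\ref{sec:formal} its value at $\theta=\pi$ is the series of $S_b^{-1}$. Thus
\[
\partial_\theta w_k+V_k\sin^k\theta=-\sum_{j=1}^{k-1}\sin^j\theta\;V_j\cdot\partial_zw_{k-j},\qquad w_k(0)=0,\quad w_k(\pi)=a_k.
\]
By induction, $V_k$ and $w_k$ are holomorphic on $\Omega$, and $w_k$ is entire in $\theta$. Let $d(z)$ be the distance to $\partial\Omega$, and put
\[
X_k=\sup_\Omega d^{k-1}\big(|V_k|+k\|w_k\|_k\big).
\]
Cauchy's estimate on a disc of radius $d/(k+1)$ gives $\|\partial_zw_k\|_k\leq CX_kd^{-k}$. Since $|\sin\theta|\leq m(\theta)$, Lemma \ref{lem:ode} yields
\[
X_k\leq C\sum_{j=1}^{k-1}X_jX_{k-j}+C^k.
\]
The series $\sum X_kt^k$ is therefore majorized by the analytic solution of $\mathsf X=C\mathsf X^2+Ct/(1-Ct)$ with $\mathsf X(0)=0$, and $X_k$ grows at most exponentially. By Euler's identity $\eta\cdot\partial_\eta\psi_k=-k\psi_k$, the series $\sum\psi_k$ converges near fiber infinity. The convergence is uniform because $S^*Y$ is compact.

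The admissible functions $b_\psi$ and $b$ have the same Taylor series, so they coincide. Uniqueness follows from \S\ref{sec:formal}. This proves the first assertion, and with it the implication (3)$\Rightarrow$(1). The implication (1)$\Rightarrow$(2) is trivial. If (2) holds, then \S\ref{sec:formal}, applied in the smooth category, identifies the $\mathcal G_k$ with the Taylor coefficients of $h_\rho^{-1}$. This gives (3).

Finally, replacing $\mathcal G(\rho,y,\eta)$ by $\mathcal G(\rho,y,-\eta)$ replaces $b(p,q)$ by $b(q,p)$. By uniqueness, $b$ is symmetric if and only if $\mathcal G$ is even in $\eta$. When $n=1$, this means that $\mathcal G$ is quadratic.
\end{proof}

\begin{thebibliography}{GBGJ}

\bibitem[AN]{AN} S. Agmon and L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. 20 (1967).

\bibitem[An]{An} Yu. E. Anikonov, \emph{Multidimensional inverse and ill-posed problems for differential equations}, VSP, 1995.

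\bibitem[Cr]{Cr} C. B. Croke, \emph{Rigidity and the distance between boundary points}, J. Differential Geom. 33 (1991), 445--464.

\bibitem[DK]{DK} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ec. Norm. Sup\'er. 14 (1981).

\bibitem[GGSU]{GGSU} C. R. Graham, C. Guillarmou, P. Stefanov and G. Uhlmann, \emph{X-ray transform and boundary rigidity for asymptotically hyperbolic manifolds}, Ann. Inst. Fourier 69 (2019).

\bibitem[GBGJ]{GBGJ} Y. Guedes Bonthonneau, C. Guillarmou and M. J\'ez\'equel, \emph{Scattering rigidity for analytic metrics}, arXiv:2201.02100.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem[HMT]{HMT} T. Humbert and S. Mu\~noz-Thon, \emph{Boundary rigidity in a fixed conformal class for asymptotically hyperbolic manifolds}, arXiv:2606.25940.

\bibitem[Jo]{Jo} F. John, \emph{The ultrahyperbolic differential equation with four independent variables}, Duke Math. J. 4 (1938).

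\bibitem[Ka]{Ka} K. Kato, \emph{New idea for proof of analyticity of solutions to analytic nonlinear elliptic equations}, SUT J. Math. 32 (1996).

\bibitem[Ke]{Ke} O. D. Kellogg, \emph{On bounded polynomials in several variables}, Math. Z. 27 (1928).

\bibitem[LSU]{LSU} M. Lassas, V. Sharafutdinov and G. Uhlmann, \emph{Semiglobal boundary rigidity for Riemannian metrics}, Math. Ann. 325 (2003).

\bibitem[LB]{LB} C. LeBrun, \emph{Twistor CR manifolds and three-dimensional conformal geometry}, Trans. Amer. Math. Soc. 284 (1984).

\bibitem[Le]{Lef} T. Lefeuvre, \emph{Boundary rigidity of negatively-curved asymptotically hyperbolic surfaces}, Comment. Math. Helv. 95 (2020), 129--166.

\bibitem[Mi]{Mi} R. Michel, \emph{Sur la rigidit\'e impos\'ee par la longueur des g\'eod\'esiques}, Invent. Math. 65 (1981).

\bibitem[Mu]{Mu} R. G. Mukhometov, \emph{On a problem of reconstructing Riemannian metrics}, Siberian Math. J. 22 (1981).

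\bibitem[PS]{PS} G. P. Paternain and M. Salo, \emph{Carleman estimates for geodesic X-ray transforms}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem[PU]{PU} L. Pestov and G. Uhlmann, \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math. 161 (2005), 1093--1110.

\bibitem[St]{St} P. Stefanov, \emph{Local and global lens rigidity and tensor tomography on Riemannian surfaces}, arXiv:2612.40316.

\bibitem[SUV]{SUV} P. Stefanov, G. Uhlmann and A. Vasy, \emph{Local and global boundary rigidity and the geodesic X-ray transform in the normal gauge}, Ann. of Math. 194 (2021).

\bibitem[TT]{TT} \emph{Tensor tomography from two local theorems}, arXiv:2612.35865.

\bibitem[Yi]{Yi} Y. Yi, \emph{Rigidity of simple Riemannian manifolds from semidefinite boundary Hessians of distance difference functions}, arXiv:2612.02842.

\end{thebibliography}

\end{document}
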